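\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{graphicx}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Cs}{\ensuremath{C^{*}}}
\newcommand{\Cr}{C^{*}_{r}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\au}{\approx_{u}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bigast}{\mathop{\scalebox{1.7}{$*$}}\displaylimits}

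\title[Non-superrigidity via locally free groups]{Failure of
\ensuremath{C^{*}}-superrigidity via perfect locally free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Curda, Hua and Slutsky that
an infinite free product of non-trivial countable groups shares its reduced
\Cs-algebra with continuum many pairwise non-isomorphic groups. The proof uses
neither $K$-theory nor classification. We replace their amenable acyclic groups
by perfect locally free groups, which reduces the problem to approximately
conjugating one Haar unitary to another.
\end{abstract}

\maketitle

\section{Introduction}

How much of a discrete group $G$ can be read off from its reduced \Cs-algebra
$\Cr(G)$? In the best case the answer is everything: $G$ is
\emph{\Cs-superrigid} if, up to isomorphism, it is the only group with this
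algebra. Torsion-free abelian groups have this property (\cite{Sch}), and so do
various nilpotent and non-amenable groups (\cite{ER,CI}). Torsion-free groups
without it were found only recently, by Curda, Hua and Slutsky. The purpose of
this paper is to give an elementary proof of their first main theorem, in its
strongest form (\cite[Theorem~6.2]{CHS}).

\begin{introthm}[Curda--Hua--Slutsky]
\label{introthm:main}
Let $G=\bigast_{i\in\N}G_i$, where the groups $G_i$ are countable and
non-trivial. There is a family of $2^{\aleph_0}$ countable groups $K$,
isomorphic neither to each other nor to $G$, which satisfy
\begin{equation}
   \Cr(K)\cong\Cr(G),
\end{equation}
and which are torsion-free when $G$ is. In particular, $G$ is not
\Cs-superrigid. This applies to the free group $F_\infty$.
\end{introthm}

\subsection{Free absorption through classification}
The plan in \cite{CHS}, which we keep, is to find many groups $P$ with
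$\Cr(G*P)\cong\Cr(G)$. Its starting point is the work of Hirshberg and Phillips
(\cite{HP}), who showed that an infinite reduced free product absorbs an extra
free factor $A$ as soon as embeddings of $A$ obey suitable existence and
uniqueness theorems.

Curda, Hua and Slutsky take $A=\Cr(P)$ for a torsion-free, amenable, acyclic
group $P$. They compute the $K$-theory of $A$ from the Baum--Connes conjecture
for amenable groups, verify the UCT, and embed $A$ in the Jiang--Su algebra
$\mathcal Z$ by the classification of $^*$-homomorphisms (\cite{CGSTW}). Their
uniqueness theorem rests on the trace-kernel extension and Szab\'o's
$KK$-uniqueness theorem (\cite{Sza}). To apply it they need strict comparison,
exactness and the $K$-theory of the reduced free product of $A$ and
$\mathcal Z$. The far-reaching classification of reduced free products by
Elliott, Li and Niu (\cite{ELN}) is built on similar foundations.

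\subsection{Free absorption through a single unitary}
We use different groups, for which none of this machinery is needed. Given a
sequence $\bn=(n_k)_{k\geq0}$ of positive integers, put
\begin{equation}
\label{eq:presentation}
   \fP(\bn)=\bigl\langle\, x_s \ \big|\ x_s=[x_{s0},x_{s1}]^{n_{|s|}}\,\bigr\rangle ,
\end{equation}
where $s$ runs over the finite binary strings and $|s|$ is the length of $s$.
These groups are perfect and locally free. For $\bn=(1,1,\dots)$ one gets the
classical minimal grope group; see \cite{CEV,Ber}.

In the next two statements, $U_0(A)$ is the identity component of the unitary
group of $A$, and a \emph{tracial \Cs-algebra} is a unital \Cs-algebra with a
chosen faithful tracial state. Free products of such algebras are always reduced.

\begin{introthm}
\label{introthm:absorption}
Let $D=\bigast_{i\geq0}D_i$ be a free product of separable tracial
\Cs-algebras, and suppose that $U_0(D_i)$ contains a Haar unitary for each
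$i\geq1$. For every $\bn$, there is a trace-preserving isomorphism
\begin{equation}
   D\cong D*\Cr(\fP(\bn)).
\end{equation}
\end{introthm}

What makes $\fP(\bn)$ useful is that each of its finite subsets lies in the
subgroup generated by the $x_s$ of a single length, and that these $x_s$ belong
to \emph{different free factors} of $\fP(\bn)$. Automorphisms can therefore move
them independently of one another. Moreover, being a power of a commutator, each
$x_s$ turns out to be homotopic to $1$ in the \Cs-algebra of its own factor. So
the only uniqueness theorem we need is one for a single unitary.

\begin{introthm}
\label{introthm:haar}
Let $A_1$ and $A_2$ be tracial \Cs-algebras, and let $x\in U_0(A_1)$ and
$y\in U_0(A_2)$ be Haar unitaries. Then $x$ is approximately unitarily
equivalent in $A_1*A_2$ to $\zeta y$, for some $\zeta\in\T$.
\end{introthm}

Here is the idea. Moving along a path from $1$ to $y$ deforms $x$ into $xy$. An
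averaging estimate in the style of Powers (\cite{Pow}) shows that, up to a
scalar, this deformation is approximately inner. In the same way $y$ is deformed
into $yx$, and $xy$ is conjugate to $yx$.

To pass from Theorem~\ref{introthm:haar} to Theorem~\ref{introthm:absorption} we
use the device of Hirshberg and Phillips: an inner automorphism of a free factor
is extended by the identity on the other factors. We arrange the resulting
intertwining in one-sided form, as in \cite[Proposition~2.3.5]{Ror} and
\cite[Proposition~1.2]{Shl}, and prove it in full. Apart from basic facts on
\Cs-algebras and free products, the proof of Theorem~\ref{introthm:main} quotes
only Kesten's norm computation for $F_2$ and, for counting the examples,
Dirichlet's theorem on primes. We do not recover the absorption of amenable
acyclic groups proved in \cite{CHS}, and we do not discuss the crossed product
theorems of that paper.

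Section~\ref{sec:prelims} lists the facts we quote. The groups $\fP(\bn)$ are
built in Section~\ref{sec:groups}, and Section~\ref{sec:continuum} shows that
the groups $G*\fP(\bn)$ fall into continuum many isomorphism classes.
Theorem~\ref{introthm:haar} is proved in Section~\ref{sec:haar}, and
Theorems~\ref{introthm:absorption} and~\ref{introthm:main} in
Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelims}

As in \cite{CHS}, every group is countable and discrete. We write
$\N=\{0,1,2,\dots\}$ and $[a,b]=aba^{-1}b^{-1}$. Chosen traces are denoted by
$\tau$, and subalgebras contain the unit. We give $\Cr(G)$ its canonical trace
and regard $G$ as a group of unitaries in it.

\subsection{Reduced free products}
An element of trace zero is called \emph{centred}. Subalgebras $A_i$ of a
tracial \Cs-algebra $A$ are \emph{free} if $a_1\cdots a_r$ is centred whenever
the $a_j\in A_{i_j}$ are centred and $i_j\neq i_{j+1}$ for all $j<r$. If they
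also generate $A$, then $A$ is their reduced free product $\bigast_iA_i$. We use
the following basic properties; see \cite[Chapters~1 and~2]{VDN}.
\begin{enumerate}[label=(\roman*)]
\item Factors of a free product may be reordered and regrouped.
\item For any groups $G_i$, we have $\Cr(\bigast_iG_i)=\bigast_i\Cr(G_i)$.
\item Any family of trace-preserving automorphisms of the $A_i$ extends to a
trace-preserving automorphism of $\bigast_iA_i$.
\end{enumerate}

\subsection{Unitaries}
A unitary $x$ is \emph{Haar} if $\tau(x^k)=0$ for all $k\neq0$. Group elements
of infinite order are examples. Since $\tau$ is a faithful trace, $u^*u=1$ holds
if and only if $uu^*=1$. The group $U_0(A)$ consists of the finite products of
exponentials $e^{ih}$ with $h=h^*\in A$ (\cite[Proposition~2.1.6]{RLL}). We write
$v\au v'$, and call $v,v'\in A$ \emph{approximately unitarily equivalent}, if
$v'$ is a norm limit of unitary conjugates of $v$. This is an equivalence
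relation.

\begin{thm}[Kesten, \cite{Kes}]
\label{thm:kesten}
If $\{g,h\}$ is a basis of the free group $F_2$, then
$\|g+g^{*}+h+h^{*}\|=2\sqrt3$ in $\Cr(F_2)$.
\end{thm}

\section{Construction of perfect locally free groups}
\label{sec:groups}

In this section we realize $\fP(\bn)$ as a union of free groups and record its
free product decompositions. Fix $\bn$, and let $L_k$ be the free group with
basis $\{x_s\mid s\in\{0,1\}^k\}$. The homomorphism
\begin{equation}
   L_k\rightarrow L_{k+1},\qquad x_s\mapsto[x_{s0},x_{s1}]^{n_k},
\end{equation}
is the free product of the $2^k$ injective homomorphisms
$\langle x_s\rangle\to\langle x_{s0},x_{s1}\rangle$, so it is injective. The
direct limit of these maps has the presentation \eqref{eq:presentation}. Thus
$\fP(\bn)=\bigcup_kL_k$, and this group is countable, non-trivial, perfect and
locally free. In particular, it is torsion-free.

For a string $s$, let $P_s\leq\fP(\bn)$ be the subgroup generated by all $x_t$
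such that $t$ begins with $s$.

\begin{lemma}
\label{lem:split}
For every $k\in\N$, we have $\fP(\bn)=\bigast_{|s|=k}P_s$.
\end{lemma}

\begin{proof}
For $l\geq k=|s|$, let $P_{s,l}$ be generated by those $x_t$ for which $t$
begins with $s$ and $|t|=l$. Then $L_l=\bigast_{|s|=k}P_{s,l}$, and the groups
$P_{s,l}$ increase with $l$ and have union $P_s$. Hence the $P_s$ generate
$\fP(\bn)$. A non-empty reduced word in the $P_s$ is a reduced word in the
$P_{s,l}$ for large $l$, and is therefore non-trivial.
\end{proof}

\section{A continuum of free products}
\label{sec:continuum}

Here we choose the exponents $\bn$ so that the generator $x_\varnothing$ encodes
a prescribed subset of $\N$. A countable group can encode only countably many
subsets, and this will separate the free products. The encoding uses
homomorphisms to matrix groups; elementary matrices are used to represent a
grope group in a similar way in \cite{BF}.

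For a prime $p_j$, write
\begin{equation}
   H_j=\operatorname{SL}_3(\Z/p_j),\qquad m_j=|H_j|=p_j^3(p_j^2-1)(p_j^3-1).
\end{equation}
By Dirichlet's theorem, there are infinitely many primes congruent to $2$ modulo
any odd number. Starting from $p_0=11$, we can thus choose primes $p_j>m_{j-1}$
with $p_j\equiv2 \pmod{p_0\cdots p_{j-1}}$. Then
\begin{equation}
\label{eq:coprime}
   p_i\nmid m_j\quad\text{whenever } i\neq j.
\end{equation}
Indeed, if $i>j$ then $p_i>m_j$, and if $i<j$ then
$m_j\equiv2^3\cdot3\cdot7\not\equiv0\pmod{p_i}$.

\begin{defn}
For an element $g$ of a group $K$, let $\Sigma(K,g)$ be the set of all $j\in\N$
such that every homomorphism $K\to H_j$ sends $g$ to $1$.
\end{defn}

For $S\subseteq\N$, let $\bn^S$ be the sequence with $n_k=m_k$ for $k\in S$ and
$n_k=1$ for $k\notin S$.

\begin{lemma}
\label{lem:encode}
For every group $G$ and every $S\subseteq\N$, we have
$\Sigma(G*\fP(\bn^S),x_\varnothing)=S$.
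\end{lemma}

\begin{proof}
If $j\in S$, every $x_s$ with $|s|=j$ is an $m_j$-th power. Any homomorphism to
$H_j$ is then trivial on $L_j$, which contains $x_\varnothing$.

If $j\notin S$, every $n_k$ is invertible modulo $p_j$, by \eqref{eq:coprime}.
For $a\neq b$, let $e_{ab}(t)\in H_j$ be the elementary matrix with
off-diagonal entry $t$ in position $(a,b)$. If $\{a,b,c\}=\{1,2,3\}$, then
\begin{equation}
   e_{ab}(t)=[\,e_{ac}(t/n_k),\,e_{cb}(1)\,]^{n_k}.
\end{equation}
So, beginning with $x_\varnothing\mapsto e_{12}(1)$, we can assign elementary
matrices to all the $x_s$, by recursion on $|s|$, in such a way that the
relations \eqref{eq:presentation} hold. Sending $G$ to $1$, we obtain a
homomorphism $G*\fP(\bn^S)\to H_j$ that is non-trivial on $x_\varnothing$.
\end{proof}

\begin{prop}
\label{prop:continuum}
For every countable group $G$, the groups $G*\fP(\bn^S)$, $S\subseteq\N$,
represent $2^{\aleph_0}$ isomorphism classes.
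\end{prop}

\begin{proof}
Let $K$ be a countable group. If $G*\fP(\bn^S)\cong K$, then
Lemma~\ref{lem:encode} puts $S$ in the countable set
$\{\Sigma(K,g)\mid g\in K\}$. Each isomorphism class thus accounts for only
countably many of the $2^{\aleph_0}$ sets $S$.
\end{proof}

\section{Necessary results on Haar unitaries}
\label{sec:haar}

This section contains the analytic part of the proof. We first produce Haar
unitaries in $U_0$, and then prove Theorem~\ref{introthm:haar}.

\subsection{A path from a commutator to the identity}
The next lemma is known, since $\Cr(F_2)$ has stable rank one (\cite{DHR}) and
is therefore $K_1$-injective (\cite{Rie}). We avoid both results by writing down
a path. It is obtained from the rotation in Whitehead's lemma by the transfer
function construction, which turns a unitary $2\times2$ matrix into a single
unitary.

\begin{lemma}
\label{lem:commutator}
If $\{a,b\}$ is a basis of $F_2$, then $[a,b]\in U_0(\Cr(F_2))$.
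\end{lemma}

\begin{proof}
It suffices to join $ab$ to $ba$ by a path of unitaries. For $t\in[0,1]$, put
$r=\sqrt{t(1-t)}\leq\frac12$. The scalar matrix
$p=\left(\begin{smallmatrix}1-t&r\\ r&t\end{smallmatrix}\right)$ is a
projection, so
\begin{equation}
   M_t=ap+(1-p)=
   \begin{pmatrix} t+(1-t)a & r(a-1)\\ r(a-1) & 1-t+ta\end{pmatrix}
\end{equation}
is a unitary matrix over $\Cr(F_2)$.

Multiplication by $(-1)^{\text{word length}}$ on $\ell^2(F_2)$ conjugates $ba-b$
to $ba+b$. As $\{ba,b\}$ is a basis, Theorem~\ref{thm:kesten} gives
$\|\operatorname{Re}(ba-b)\|=\sqrt3$. Hence $1-rb(a-1)$ has real part at least
$1-\sqrt3/2>0$, and so it is invertible. Define norm-continuous paths
\begin{equation}
\begin{aligned}
   z_t&=\bigl(1-rb(a-1)\bigr)^{-1}\,b\,(1-t+ta),\\
   u_t&=\bigl(t+(1-t)a\bigr)z_t+r(a-1).
\end{aligned}
\end{equation}
The first formula says that $b^*z_t=r(a-1)z_t+(1-t+ta)$. Therefore
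\begin{equation}
   M_t\begin{pmatrix}z_t\\1\end{pmatrix}=\begin{pmatrix}u_t\\ b^*z_t\end{pmatrix}.
\end{equation}
Since $M_t$ is unitary, $z_t^*z_t+1=u_t^*u_t+z_t^*z_t$. Thus every $u_t$ is
unitary. Finally, $r=0$ at both endpoints, so $u_0=ab$ and $u_1=ba$.
\end{proof}

\subsection{Approximate unitary equivalence}
In the next two lemmas, $A$ is a tracial \Cs-algebra, $B\subseteq A$ is a
\Cs-subalgebra, and $x\in A$ is a Haar unitary such that $C^*(x)$ and $B$ are
free. The first is a version of the averaging argument of Powers (\cite{Pow}).

\begin{lemma}
\label{lem:powers}
Let $w\in B$ be unitary, let $h\in B$ be centred, and put $v=xw$. Then
\begin{equation}
   \Bigl\|\sum_{j=1}^{N}v^{j}hv^{-j}\Bigr\|\leq2\sqrt N\,\|h\|,\qquad N\geq1.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $A=C^*(B,x)$, acting faithfully on $L^2(A,\tau)$. By a word
we mean an alternating product of centred elements of $B$ and powers $x^k$ with
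$k\neq0$. Let $\mathcal H$ be the closed span of $1$ and the words whose first
letter is in $B$. By freeness,
\begin{equation}
   L^2(A,\tau)=\bigoplus_{k\in\Z}x^k\mathcal H.
\end{equation}
Let $q_+$ and $q_-$ be the projections onto the sums over $k>0$ and over $k<0$.
A centred element of $B$ maps $x^k\mathcal H$ into $\mathcal H$ when $k\neq0$.
Hence, for all $b\in B$,
\begin{equation}
\label{eq:q}
   q_\pm b\,q_\pm=\tau(b)q_\pm,\qquad q_\pm b\,q_\mp=0,\qquad x^*q_+x=1-q_-.
\end{equation}
The second identity shows that the projections $q_+$ and $w^*q_-w$ are
orthogonal, so
\begin{equation}
   e=1-q_+-w^*q_-w
\end{equation}
is a projection. Since $\tau(h)=\tau(whw^*)=0$, the first two identities give
$(1-e)h(1-e)=0$, that is,
\begin{equation}
\label{eq:h-split}
   h=eh+(1-e)he.
\end{equation}
The third identity gives $v^*q_+v=1-w^*q_-w=q_++e$. So the projections
$v^jq_+v^{-j}$ decrease with $j$, and their successive differences
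$e_j=v^jev^{-j}$ are pairwise orthogonal.

By \eqref{eq:h-split}, the sum to be estimated has the form
$\sum_je_jS_j+(\sum_je_jT_j)^*$ with $\|S_j\|,\|T_j\|\leq\|h\|$. Now
$\|\sum_je_jS_j\|^2=\|\sum_jS_j^*e_jS_j\|\leq N\|h\|^2$, and the same bound
holds for the $T_j$.
\end{proof}

As in the mean ergodic theorem, an element with small averages is close to a
coboundary. We integrate this observation along a path. (Differential equations
for unitaries also play a central part in \cite{Ope,Shl}; we need only a linear
one.)

\begin{lemma}
\label{lem:deform}
For every $y\in U_0(B)$, there is $\zeta\in\T$ such that $xy\au\zeta x$ in $A$.
\end{lemma}

\begin{proof}
Write $y$ as a product of exponentials. Subtracting from each exponent its
trace, we get $y=\zeta e^{ih_1}\cdots e^{ih_l}$, where $\zeta\in\T$ and the
$h_j\in B$ are centred and self-adjoint. By induction on $l$, it is enough to
show that $xwe^{ih}\au xw$ whenever $w\in B$ is unitary and $h\in B$ is centred
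and self-adjoint.

Fix $N\geq1$. For $t\in[0,1]$, put
\begin{equation}
   v_t=xwe^{ith},\qquad \sigma_t=\Ad v_t,\qquad
   k_t=\sum_{j=1}^{N}\Bigl(\frac jN-1\Bigr)\sigma_t^{j}(h).
\end{equation}
Then $(k_t)$ is a norm-continuous path of self-adjoint elements, and telescoping
gives
\begin{equation}
\label{eq:coboundary}
   k_t+\sigma_t(h)-\sigma_t(k_t)=\frac1N\sum_{j=1}^{N}\sigma_t^{j}(h).
\end{equation}
By Lemma~\ref{lem:powers}, applied to the unitary $we^{ith}\in B$, the
right-hand side has norm at most $2\|h\|/\sqrt N$.

Let $u_t\in A$ solve the linear equation $\dot u_t=iu_tk_t$ with $u_0=1$. The
derivative of $u_tu_t^*$ vanishes, so $u_t$ is unitary. Since $\dot v_t=iv_th$,
\begin{equation}
\begin{aligned}
   \frac{d}{dt}\,u_tv_tu_t^*&=iu_t\,(k_tv_t+v_th-v_tk_t)\,u_t^*\\
   &=iu_t\bigl(k_t+\sigma_t(h)-\sigma_t(k_t)\bigr)v_tu_t^*.
\end{aligned}
\end{equation}
Integrating and using \eqref{eq:coboundary}, we obtain
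$\|u_1v_1u_1^*-v_0\|\leq2\|h\|/\sqrt N$. As $N$ was arbitrary, $v_1\au v_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:haar}]
Lemma~\ref{lem:deform} with $B=A_2$ gives $xy\au\zeta_1x$ for some
$\zeta_1\in\T$. With the two factors interchanged, it gives $yx\au\zeta_2y$ for
some $\zeta_2\in\T$. Since $xy=x(yx)x^*$, we conclude that
$x\au\overline{\zeta_1}\zeta_2\,y$.
\end{proof}

\section{Groups that are not \texorpdfstring{\Cs}{C*}-superrigid}
\label{sec:main}

We now prove the absorption theorem and deduce Theorem~\ref{introthm:main}. Let
$D=\bigast_{i\geq0}D_i$ and $\bn$ be as in Theorem~\ref{introthm:absorption},
and write
\begin{equation}
   C=D*\Cr(\fP(\bn)),\qquad E_l=D_0*\dots*D_l\subseteq D\subseteq C.
\end{equation}

\begin{lemma}
\label{lem:step}
Let $l\in\N$, $c\in C$ and $\varepsilon>0$. There are $l'>l$, an element
$d\in E_{l'}$ and a trace-preserving automorphism $\alpha$ of $C$ such that
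$\alpha$ is the identity on $E_l$ and $\|\alpha(d)-c\|<\varepsilon$.
\end{lemma}

\begin{proof}
The $^*$-algebras generated by $E_k\cup L_k$ increase with $k$ and have dense
union in $C$. So there are $k\geq l$ and a non-commutative $^*$-polynomial $f$,
with coefficients in $E_k$ and variables indexed by $s\in\{0,1\}^k$, such that
$\|f((x_s)_s)-c\|<\varepsilon$. Choose $\delta>0$ so that this inequality
persists when each $x_s$ is moved by less than $\delta$.

Put $l'=k+2^k$, and let $s\mapsto i(s)$ be a bijection from $\{0,1\}^k$ onto
$\{k+1,\dots,l'\}$. By Lemma~\ref{lem:split},
\begin{equation}
\label{eq:regroup}
   C=E_k*\Bigl(\bigast_{|s|=k}C_s\Bigr)*\Bigl(\bigast_{i>l'}D_i\Bigr),
   \qquad\text{where } C_s=\Cr(P_s)*D_{i(s)}.
\end{equation}
The element $x_s=[x_{s0},x_{s1}]^{n_k}$ has infinite order, so it is a Haar
unitary. It belongs to $U_0(\Cr(P_s))$ by Lemma~\ref{lem:commutator}, because
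$x_{s0}$ and $x_{s1}$ freely generate a subgroup of $P_s$.
Theorem~\ref{introthm:haar} therefore provides unitaries $y_s\in D_{i(s)}$ and
$u_s\in C_s$ with
\begin{equation}
   \|u_sy_su_s^*-x_s\|<\delta.
\end{equation}
Let $\alpha$ be the trace-preserving automorphism of $C$ which equals $\Ad u_s$
on each $C_s$ and is the identity on the other factors in \eqref{eq:regroup}.
Put $d=f((y_s)_s)\in E_{l'}$. Since $\alpha$ fixes the coefficients of $f$, we
have $\alpha(d)=f((u_sy_su_s^*)_s)$, which is within $\varepsilon$ of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:absorption}]
Let $(c_j)_{j\geq1}$ list a countable dense subset of $C$, each element
occurring infinitely often. Start with $l_0=0$ and $\beta_0=\mathrm{id}_C$.
Given $l_{j-1}$ and $\beta_{j-1}$, apply Lemma~\ref{lem:step} to $l_{j-1}$,
$\beta_{j-1}^{-1}(c_j)$ and $1/j$. This yields $l_j>l_{j-1}$, an element
$d_j\in E_{l_j}$ and an automorphism $\alpha_j$. Put
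$\beta_j=\beta_{j-1}\circ\alpha_j$. The $\beta_j$ are trace-preserving
automorphisms of $C$, and
\begin{equation}
   \beta_{j+1}|_{E_{l_j}}=\beta_j|_{E_{l_j}},\qquad \|\beta_j(d_j)-c_j\|<1/j.
\end{equation}
By the first relation, there is an isometric, trace-preserving
$^*$-homomorphism $\Phi\colon D\to C$ that agrees with $\beta_j$ on $E_{l_j}$
for every $j$. By the second, $\|\Phi(d_j)-c_j\|<1/j$. The range of $\Phi$ is
thus dense as well as closed, so $\Phi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:main}]
Collect the factors of $G$ in blocks of four, so that
$G=\bigast_{i\in\N}\Gamma_i$ with $\Gamma_i=G_{4i}*\dots*G_{4i+3}$. Choose
$1\neq g_j\in G_j$ for every $j$. The elements $a_i=g_{4i}g_{4i+1}$ and
$b_i=g_{4i+2}g_{4i+3}$ have infinite order and lie in complementary free factors
of $\Gamma_i$, so they freely generate a copy of $F_2$. By
Lemma~\ref{lem:commutator}, the Haar unitary $[a_i,b_i]$ lies in
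$U_0(\Cr(\Gamma_i))$. Theorem~\ref{introthm:absorption}, with
$D_i=\Cr(\Gamma_i)$, now gives
\begin{equation}
\label{eq:conclusion}
   \Cr(G*\fP(\bn))\cong\Cr(G)\qquad\text{for every }\bn.
\end{equation}
By Proposition~\ref{prop:continuum}, the groups $G*\fP(\bn)$ represent
$2^{\aleph_0}$ isomorphism classes, and this remains true after discarding the
class of $G$. A free product of torsion-free groups is torsion-free, so all of
them are torsion-free when $G$ is.
\end{proof}

\begin{rmk}
To see only that $F_\infty$ is not \Cs-superrigid, one can skip
Section~\ref{sec:continuum}. The group $F_\infty*\fP(1,1,\dots)$ has a
non-trivial perfect subgroup, so it is not free, and \eqref{eq:conclusion}
applies to it. All the groups $F_\infty*\fP(\bn)$ are locally free, so
$F_\infty$ is not determined by its reduced \Cs-algebra even among locally free
groups.
\end{rmk}

\begin{rmk}
It is observed in \cite{CHS} that a theorem of Shlyakhtenko extends the failure
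of superrigidity to $G=G_1*G_2$, with $G_1$ and $G_2$ infinite. The same
deduction works here. As recorded in \cite{CHS}, \cite[Corollary~5.4]{Shl}
identifies the tracial \Cs-algebra $\Cr(G)$ with $\bigast_{i\geq0}D_i$, where
$D_0=\Cr(G)$ and, for $i\geq1$, $D_i=C[0,1]$ with a semicircular measure $\mu$.
The function $t\mapsto\exp(2\pi i\,\mu([0,t]))$ is a Haar unitary in
$U_0(C[0,1])$. Hence Theorem~\ref{introthm:absorption} gives
\eqref{eq:conclusion} for this $G$ too, and Proposition~\ref{prop:continuum}
applies as before. This remark is the only place where we rely on a result of
\cite{Shl}.
\end{rmk}

\end{document}
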